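# Recursion Operators of the Generalised Zakharov–Shabat System: Yang–Baxter Boundary Conditions and the Gauge Group Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion operators of the Caudrey–Beals–Coifman (CBC) system and of its gauge equivalent, for an arbitrary complex Cartan element $J$ of a simple Lie algebra. For every non-regular $J$, the usual hierarchy of 2-forms turns out not to be closed, and we compute its exterior derivative. We then find all choices of integration constants, including field-dependent ones, which give a Hamiltonian hierarchy. They are the constant skew solutions of the modified classical Yang–Baxter equation on the centraliser of $J$. Real solutions exist exactly when this centraliser is quasi-split. Each solution determines a gauge transformation which shifts the hierarchy by two. We also prove the spectral decomposition of the recursion operators for every integrable potential. The results are applied to the multi-component NLS system related to $so(5,\mathbb C)$.

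## 1 Introduction

The generalised Zakharov–Shabat operator

$$L=i\frac{d}{dx}+Q(x)-\lambda J, \tag{1.1}$$

with $Q$ in a simple Lie algebra $\mathfrak g$ and $J$ a constant Cartan element, is the Lax operator of many nonlinear evolution equations (NLEE). Its scattering theory for complex $J$ goes back to Caudrey and to Beals and Coifman [3]. It leads to the multi-component NLS (MNLS) equations of Fordy and Kulish [4] and, after a gauge transformation [5], to multi-component Heisenberg ferromagnet (MHF) models. For regular $J$, the recursion operators $\Lambda_\pm$ and the Hamiltonian hierarchies in both gauges are treated in [6, 7].

Grahovski [1], extending [2], considered non-regular complex $J$. That paper describes the scattering data and the NLEE in both gauges. It states that $\Lambda=\frac12(\Lambda_++\Lambda_-)$ generates compatible symplectic forms $\Omega^{(k)}$, and that the gauge transformation identifies $\Omega^{(k)}$ with the MHF form $\widetilde\Omega^{(k+2)}$. The completeness relations, the spectral decompositions and the reductions of the MHF systems are left open.

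Let $\mathfrak g_0$ be the centraliser of $J$. We prove the following.

1. For non-regular $J$, none of the forms $\Omega^{(k)}$, $k\ge2$, generated by $\Lambda$ is closed, and $\Lambda$ is not hereditary (Theorem 1). The statement in [1] therefore needs correction.
2. The integration constants which give a Hamiltonian hierarchy are exactly those defined by classical $r$-matrices on $\mathfrak g_0$ (Theorem 2). Over $\mathbb C$ they exist for every $J$. For a real reduction they exist if and only if $\mathfrak g_0$ is quasi-split (Theorem 3).
3. The squared solutions give an $L^2$ spectral decomposition for every $J$ and every $Q\in L^1$. Infinitely many eigenvalues and spectral singularities are allowed (Theorem 4).
4. The same $r$-matrices give the MHF hierarchies, and they fix a gauge in which the shift $k\mapsto k+2$ is exact (Theorems 5 and 6).

Several earlier ideas enter. Maltsev and Novikov [8] note that, for the skew choice of $\partial_x^{-1}$, the flows in the tail of a weakly nonlocal Poisson bracket must commute. This already points to a difficulty for non-abelian $\mathfrak g_0$. The use of the Yang–Baxter equation to control boundary terms is due to Semenov-Tian-Shansky [9], who applied it to monodromy brackets. Related anomalies occur in the chiral WZNW model and in quasi-Poisson geometry [10]. In the algebraic theory [11], where $\partial_x^{-1}$ is a formal symbol, Dirac reduction always gives a Poisson structure. This does not conflict with our result, since the defect found below is a product of three integrals over the line.

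Completeness of squared solutions was obtained by Kaup [12] for $sl(2)$, by Gerdjikov and Yanovski [6] for regular complex $J$, and for special real non-regular $J$ and special reductions in [13]. These are identities between kernels, obtained under restrictions on the discrete spectrum. We combine their contour method with Kato's smooth perturbation method [14].

Section 2 fixes the notation. Section 3 treats the CBC system and Section 4 its gauge equivalent. Section 5 contains the example.

## 2 Preliminaries

### 2.1 Simple Lie Algebras and $r$-Matrices

Let $\mathfrak g$ be a complex simple Lie algebra or a real form of one, with Killing form $\langle\cdot,\cdot\rangle$. Put $u=-iQ$ and $A=-iJ$, so that $L=i(\partial_x+u-\lambda A)$. We assume only that $A\in\mathfrak g$ is semisimple and nonzero.

Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak m$, where $\mathfrak g_0=\ker\mathrm{ad}_A$ and $\mathfrak m=[A,\mathfrak g]$, and let $\pi_0$ be the projector onto $\mathfrak g_0$. The sum is orthogonal. The reductive algebra $\mathfrak g_0$ is abelian exactly when $J$ is regular. Since $\mathfrak m$ generates $\mathfrak g$, no nonzero element commutes with all of $\mathfrak m$.

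For $R\in\mathrm{End}\,\mathfrak g_0$ define a map on $\mathfrak g_0\oplus\mathfrak g_0$ and its kernel by

$$p_R(y_+,y_-)=\tfrac12(1-R)y_++\tfrac12(1+R)y_-,\qquad W_R=\ker p_R=\{(\tfrac12(R+1)w,\tfrac12(R-1)w):w\in\mathfrak g_0\}.$$

Then $p_R(c,c)=c$. So $W_R$ is a complement of the diagonal, and every complement has this form. Put

$$B_R(w_1,w_2)=[Rw_1,Rw_2]-R([Rw_1,w_2]+[w_1,Rw_2])+[w_1,w_2].$$

If $y^1,y^2\in W_R$ have parameters $w_1,w_2$ and $y$ is arbitrary, expansion gives

$$p_R([y^1,y^2])=\tfrac14B_R(w_1,w_2),\qquad \langle y_+,y^1_+\rangle-\langle y_-,y^1_-\rangle=\langle p_{-R^t}(y),w_1\rangle. \tag{2.1}$$

Thus $W_R$ is a subalgebra exactly when $B_R=0$, which is the modified classical Yang–Baxter equation. It is isotropic for the pairing in (2.1) exactly when $R$ is skew.

We call $R$ *admissible* if it is skew and $B_R=0$. Over $\mathbb C$ the *standard* admissible $R$ vanishes on a Cartan subalgebra $\mathfrak h\ni A$ and equals $\pm1$ on the positive and negative root vectors of $\mathfrak g_0$. For the classification on simple algebras see [15].

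### 2.2 The Recursion Operators

The phase space $\mathcal M$ consists of the Schwartz functions $u:\mathbb R\to\mathfrak m$. Put $\nabla X=X'+[u,X]$. The recursion operator acts on a tangent vector $v\in\mathcal M$ by

$$Nv=\nabla X,\qquad\text{where}\quad [A,X]=v,\quad \pi_0\nabla X=0. \tag{2.2}$$

These conditions determine $X$ up to an integration constant in $\mathfrak g_0$. We fix it by requiring $(X(+\infty),X(-\infty))\in W_R$, and call the result the *lift* of $v$. With $Z=\mathrm{ad}_A^{-1}v$,

$$X=Z-\frac12\int(\mathrm{sgn}(x-y)+R)\,\pi_0[u,Z](y)\,dy,\qquad w(v):=X(+\infty)-X(-\infty)=-\int\pi_0[u,Z]\,dy.$$

We denote the resulting operator by $N_R$. For $R=-1,0,1$, the operator $\mathrm{ad}_A^{-1}N_R\,\mathrm{ad}_A$ is $\Lambda_+,\Lambda,\Lambda_-$ of [1], respectively.

The hierarchy is

$$\Omega^{(0)}(v_1,v_2)=\int\langle\mathrm{ad}_A^{-1}v_1,v_2\rangle\,dx,\qquad\Omega^{(k)}(v_1,v_2)=\Omega^{(0)}(v_1,N^kv_2).$$

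(In [1] it is written with $\mathrm{ad}_J$ in place of $\mathrm{ad}_J^{-1}$. The two are proportional for Hermitian symmetric spaces, and our choice makes $\Omega^{(0)}$ the canonical form in general.) We write $X_i$ for the lift of $v_i$, and $w_i=w(v_i)$. For $c\in\mathfrak g_0$,

$$N_Rv=N_0v+\tfrac12[u,Rw(v)],\qquad \Omega^{(0)}(v,[u,c])=\langle w(v),c\rangle. \tag{2.3}$$

We have $\Omega^{(1)}(v_1,v_2)=\int\langle X_1,\nabla X_2\rangle dx$, which is skew for skew $R$ by (2.1). In that case $\Omega^{(0)}(Nv_1,v_2)=\Omega^{(0)}(v_1,Nv_2)$, and all $\Omega^{(k)}$ are 2-forms.

Let $D_v$ denote the directional derivative. An operator $N$ is *hereditary* if its Nijenhuis torsion $\mathcal T$ vanishes. On constant vector fields,

$$\mathcal T(v_1,v_2)=(D_{Nv_1}N)v_2-(D_{Nv_2}N)v_1-N\big((D_{v_1}N)v_2-(D_{v_2}N)v_1\big).$$

Whenever $N$ is symmetric with respect to a 2-form $\Omega^{(0)}$, the Magri–Morosi identity [16] holds; it can be checked by expanding in a chart:

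$$\begin{aligned}d\Omega^{(k+2)}(v_1,v_2,v_3)={}&d\Omega^{(k+1)}(Nv_1,v_2,v_3)+d\Omega^{(k+1)}(v_1,Nv_2,v_3)\\&-d\Omega^{(k)}(Nv_1,Nv_2,v_3)-\Omega^{(0)}(\mathcal T(v_1,v_2),N^kv_3).\end{aligned} \tag{2.4}$$

The Poisson pencil associated with $N$ is $\{F,G\}_\lambda=\int\langle\delta F,(N-\lambda)[A,\delta G]\rangle dx$. On linear functionals with gradients $\mathrm{ad}_A^{-1}v_i$, its Jacobiator is $\mathcal J-\lambda\,d\Omega^{(1)}$, where

$$\mathcal J=\sum_{\rm cyc}(D_{Nv_3}\Omega^{(1)})(v_1,v_2)=\sum_{\rm cyc}d\Omega^{(1)}(Nv_1,v_2,v_3)-d\Omega^{(2)}(v_1,v_2,v_3). \tag{2.5}$$

The second equality follows from $(D\Omega^{(2)})(v_1,v_2)=(D\Omega^{(1)})(Nv_1,v_2)+(D\Omega^{(1)})(v_1,Nv_2)$.

**Lemma.** *Let $\mathcal U_n$ be the set of $u$ for which $v\mapsto(w(v),w(Nv),\dots,w(N^nv))$ maps $\mathcal M$ onto $\mathfrak g_0^{n+1}$. Then $\mathcal U_n$ is independent of $R$, is open and dense, and contains an odd function.*

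*Proof.* By (2.3), changing $R$ composes this map with a unipotent triangular matrix. So we may take $R=0$.

Choose an odd $u$ whose jets $(u,u',\dots,u^{(n)})(x)$ span $\mathfrak m^{n+1}$. The map at $\varepsilon u$, divided by $\varepsilon$, is polynomial in $\varepsilon$. By (2.3), a vector $(c_0,\dots,c_n)$ orthogonal to its image at $\varepsilon=0$ satisfies $\sum_j\mathrm{ad}_A^{-j}[u^{(j)}(x),c_j]=0$ for all $x$. Hence $[\mathfrak m,c_j]=0$, and so $c_j=0$. Therefore $\varepsilon u\in\mathcal U_n$ for small $\varepsilon\ne0$.

Surjectivity means that some minor is nonzero. These minors are polynomial functions on $\mathcal M$, so $\mathcal U_n$ is open and dense. ∎

## 3 The Caudrey–Beals–Coifman Systems

### 3.1 Hierarchies of Hamiltonian Structures

**Theorem 1.** *For every $R\in\mathrm{End}\,\mathfrak g_0$, the torsion of $N_R$ is*

$$\mathcal T(v_1,v_2)=\tfrac14[u,B_R(w_1,w_2)]. \tag{3.1}$$

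*If $R$ is skew and $\Phi(v_1,v_2,v_3)=\frac14\langle B_R(w_1,w_2),w_3\rangle$, then $d\Omega^{(0)}=d\Omega^{(1)}=0$, $\mathcal J=-\Phi$, and*

$$d\Omega^{(k)}(v_1,v_2,v_3)=\sum_{i+j+l=k-2}\Phi(N^iv_1,N^jv_2,N^lv_3),\qquad k\ge2. \tag{3.2}$$

*If moreover $B_R\neq0$, then $d\Omega^{(k)}\ne0$ at every point of $\mathcal U_{k-2}$.*

*Proof.* Keep $v_1,v_2$ fixed and vary $u$ in a direction $v$. Then $D_vX_i$ takes values in $\mathfrak g_0$, its boundary values lie in $W_R$, and

$$(D_vN)v_2=[v,X_2]+\nabla D_vX_2.$$

Put $Y=[X_1,X_2]$. Since $v_i=[A,X_i]$,

$$(D_{v_1}N)v_2-(D_{v_2}N)v_1=[A,Y]+\nabla\eta,\qquad\eta=D_{v_1}X_2-D_{v_2}X_1.$$

The left side lies in $\mathfrak m$, so $\eta'=0$. Then $\eta=p_R(\eta,\eta)=0$.

Since $Nv_i=\nabla X_i$, the first two terms of $\mathcal T$ equal $\nabla(Y+\xi)$, where $\xi=D_{Nv_1}X_2-D_{Nv_2}X_1$. Let $X_{12}$ be the lift of $[A,Y]$. Then $\mathcal T=\nabla\zeta$, where $\zeta=Y+\xi-X_{12}$ takes values in $\mathfrak g_0$. Again $\zeta$ is constant, because $\mathcal T$ lies in $\mathfrak m$. Applying $p_R$ to its boundary values and using (2.1) gives $\zeta=\frac14B_R(w_1,w_2)$. This proves (3.1).

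Now let $R$ be skew, and differentiate $\int\langle X_1,\nabla X_2\rangle dx$. The term with $D_vX_1$ vanishes because $\mathfrak g_0\perp\mathfrak m$. The term with $D_vX_2$ vanishes after integration by parts, because $W_R$ is isotropic. Hence

$$(D_v\Omega^{(1)})(v_1,v_2)=-\int\langle v,[X_1,X_2]\rangle\,dx.$$

For $v=[A,X_3]$ the cyclic sum vanishes by invariance of the Killing form. So $d\Omega^{(1)}=0$.

By (3.1) and (2.3), $\Omega^{(0)}(\mathcal T(v_1,v_2),v_3)=-\Phi(v_1,v_2,v_3)$. The complete symmetric polynomials $h_n(t_1,t_2,t_3)$, with $h_n=0$ for $n<0$, satisfy

$$h_n=(t_1+t_2)h_{n-1}-t_1t_2h_{n-2}+t_3^n,\qquad n\ge0. \tag{3.3}$$

Let $t_i$ stand for the insertion of $N$ in the $i$-th argument. Then (2.4) and (3.3) give (3.2) by induction, and (2.5) gives $\mathcal J=-\Phi$.

Finally let $u\in\mathcal U_{k-2}$. Choose $v_2,v_3$ with $w(N^jv_2)=w(N^jv_3)=0$ for $1\le j\le k-2$. Then (3.2) reduces to $\frac14\langle B_R(w(N^{k-2}v_1),w_2),w_3\rangle$, and the three arguments can be prescribed freely. ∎

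For $R=0$ we have $B_R(w_1,w_2)=[w_1,w_2]$. So $\Lambda$ generates a symplectic hierarchy only for regular $J$. The operators $\Lambda_\pm$ are hereditary, but they do not give skew forms.

We now allow the most general integration constant in (2.2).

**Theorem 2.** *Let $\mathcal U\subset\mathcal U_0$ be open and connected. Let $Nv=N_0v+[u,c_u(v)]$, where $c_u(v)\in\mathfrak g_0$ is smooth in $(u,v)\in\mathcal U\times\mathcal M$ and linear in $v$. The following are equivalent.*

*(a) $\{\cdot,\cdot\}_\lambda$ is a Poisson bracket for every $\lambda$.*

*(b) $\Omega^{(1)}$ and $\Omega^{(2)}$ are closed 2-forms.*

*(c) All $\Omega^{(k)}$, $k\ge0$, are closed 2-forms, and $N$ is hereditary.*

*(d) $N=N_R$ for a constant admissible $R$.*

*Proof.* Formula (2.5) gives (a)⇔(b), Theorem 1 gives (d)⇒(c), and (c)⇒(b) is trivial. Assume (b).

By (2.3), skewness of $\Omega^{(1)}$ means $\langle w_1,c_u(v_2)\rangle+\langle w_2,c_u(v_1)\rangle=0$. Since $w$ is onto, $c_u$ vanishes on $\ker w$. Hence $c_u=\frac12R(u)w$, with $R(u)$ skew and smooth.

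At a given point we separate the derivatives of $R(u)$ and apply Theorem 1 to the frozen value of $R$. This gives

$$0=d\Omega^{(1)}=\tfrac12\sum_{\rm cyc}\langle w_1,(D_{v_3}R)w_2\rangle,\qquad 0=\mathcal J=-\Phi+\tfrac12\sum_{\rm cyc}\langle w_1,(D_{Nv_3}R)w_2\rangle.$$

Taking $w_3=0$ shows that $DR$ vanishes on $\ker w$ and on $N(\ker w)$. For $u\in\mathcal U_1$ these two subspaces span $\mathcal M$. As $\mathcal U_1$ is dense, $R$ is constant. Then $\Phi=0$, and so $B_R=0$. ∎

The repaired hierarchy still contains the usual equations, and it yields further integrals.

**Corollary.** *Let $R$ be standard and $\xi_C=[u,C]$ for $C\in\mathfrak h$. Each NLEE $u_t=N_R^k\xi_C$ is Hamiltonian with respect to every $\Omega^{(j)}$. The Hamiltonians form $\mathrm{rank}\,\mathfrak g$ series in involution. If $C$ is central in $\mathfrak g_0$, these NLEE coincide with those generated by $\Lambda_\pm$. In particular, $C=A$, $k=2$ gives the MNLS equation.*

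*Proof.* The closed form $\Omega^{(k)}$ is invariant under the Cartan subgroup. So $\Omega^{(k)}(\xi_C,\cdot)$ is closed, and it equals $dH_{C,k}$ for a unique polynomial $H_{C,k}$ vanishing at $0$. This polynomial is also invariant. Therefore

$$\Omega^{(j)}(N^k\xi_C,\cdot)=dH_{C,j+k},\qquad \Omega^{(j)}(N^k\xi_C,N^l\xi_{C'})=dH_{C,j+k+l}(\xi_{C'})=0.$$

Let $C$ be central, and suppose that $w(N^j\xi_C)=0$ for $j<k$. Then $N^k\xi_C$ is the same for all $R$, by (2.3). Taking $R=0$ shows that it is $\mathfrak g_0$-equivariant, so $H_{C,k}$ is $\mathfrak g_0$-invariant. Hence $\langle w(N^k\xi_C),c\rangle=dH_{C,k}([u,c])=0$ for all $c\in\mathfrak g_0$, which completes the induction. ∎

### 3.2 Real Reductions

A Hermitian or pseudo-Hermitian reduction places $u$ and $A$ in a real form $\mathfrak g$. Recall that $\mathfrak g_0$ is *quasi-split* if its complexification has a Borel subalgebra stable under conjugation.

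**Theorem 3.** *For a real form $\mathfrak g$, a real operator satisfying the conditions of Theorem 2 exists if and only if $\mathfrak g_0$ is quasi-split. In particular, none exists, even locally, if $\mathfrak g_0$ is compact and non-abelian.*

For simple algebras the underlying fact about $r$-matrices is contained in [17]. Since $\mathfrak g_0$ is only reductive, we give a proof, using the eigenspace method of [15].

*Proof.* If $\mathfrak g_0$ is quasi-split, it has a pair of opposite real Borel subalgebras, and the corresponding standard $R$ is real.

Conversely, let $R$ be real and admissible, with generalised eigenspaces $V_a\subset\mathfrak g_0^{\mathbb C}$. If $\beta$ denotes the Lie bracket, then $B_R=0$ reads

$$\beta\circ(R\otimes R+1)=R\circ\beta\circ(R\otimes1+1\otimes R).$$

For $a+b\ne0$ this gives $[V_a,V_b]\subset V_c$, where

$$c=\frac{ab+1}{a+b},\qquad \mathrm{Re}\,c=\frac{(1+|b|^2)\,\mathrm{Re}\,a+(1+|a|^2)\,\mathrm{Re}\,b}{|a+b|^2}.$$

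If $b=-a$ is imaginary, then on $V_a\otimes V_b$ we get $\beta=R\beta M$ with $M$ nilpotent, so $[V_a,V_b]=0$.

Put $\mathfrak l=\bigoplus_{\mathrm{Re}\,a=0}V_a$, $\mathfrak n=\bigoplus_{\mathrm{Re}\,a>0}V_a$ and $\mathfrak b=\mathfrak l\oplus\mathfrak n$. Then $\mathfrak l$ and $\mathfrak b$ are subalgebras, and $\mathfrak n$ is an ideal of $\mathfrak b$. Skewness of $R$ gives $\mathfrak b^\perp=\mathfrak n$, so $\mathfrak n$ is solvable by Cartan's criterion.

The subalgebra $W_R^{\mathbb C}\cap(\mathfrak l\oplus\mathfrak l)$ is the graph of $(R+1)(R-1)^{-1}$. This map is therefore an automorphism of $\mathfrak l$, and it has no eigenvalue $1$. A complex Lie algebra with such an automorphism is solvable [18]. Hence $\mathfrak b$ is solvable and lies in a Borel subalgebra $\mathfrak b'$.

Now $[\mathfrak b',\mathfrak b']=\mathfrak b'^\perp\subset\mathfrak b^\perp\subset\mathfrak b$, and $\mathfrak b'$ is the only Borel subalgebra containing $[\mathfrak b',\mathfrak b']$. So it is the only one containing $\mathfrak b$. Since $\mathfrak b$ is stable under conjugation, so is $\mathfrak b'$. ∎

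For the focusing and the defocusing Manakov systems, $\mathfrak g_0\simeq u(2)$, so the recursion relation admits no real bi-Hamiltonian realisation. For the Manakov system with mixed signs, $\mathfrak g_0\simeq u(1,1)$, and it does.

### 3.3 The Spectral Decomposition

Let $\mathfrak g$ be complex, $u\in L^1(\mathbb R,\mathfrak m)$, and $R$ arbitrary. We regard $N=N_R$ as an operator in $L^2(\mathbb R,\mathfrak m)$. Its domain consists of the locally absolutely continuous $v\in L^2$ which vanish at $\pm\infty$ and satisfy $Nv\in L^2$.

Let $\mathfrak g_a$ be the eigenspaces of $\mathrm{ad}_A$. The lines $\mathrm{Re}\,\lambda a=0$, $a\ne0$, form a set $\Sigma$ which cuts the plane into sectors. In each sector let $\pi^\pm$ project onto the sum of the $\mathfrak g_a$ with $\pm\mathrm{Re}\,\lambda a>0$. With $\theta$ the Heaviside function, the Green operator $\Gamma_\lambda$ of $\partial_x-\lambda\,\mathrm{ad}_A$ has kernel

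$$\Gamma_\lambda(x,y)=e^{\lambda(x-y)\mathrm{ad}_A}\big(\theta(x-y)\Pi^--\theta(y-x)\Pi^+\big),\qquad\Pi^\pm=\pi^\pm+\tfrac12(1\mp R)\pi_0.$$

This kernel is uniformly bounded on the closed sector. Its transpose is $-\hat\Gamma_\lambda$, where the hat means that $R$ is replaced by $-R^t$.

Write $\mathrm{ad}_u=b\rho$ with $\rho=|u|^{1/2}$. The operator $K_\lambda=\rho\Gamma_\lambda b$ is Hilbert–Schmidt, holomorphic in each sector and continuous on its closure. Let $\mathcal Z$ be the union, over the closed sectors, of the points where $1+K_\lambda$ is not invertible. The points of $\mathcal Z\cap\Sigma$ are the *spectral singularities*. Off $\mathcal Z$ we have, on $L^\infty$ and $L^1$ respectively,

$$(1+\Gamma\,\mathrm{ad}_u)^{-1}=1-\Gamma b(1+K)^{-1}\rho,\qquad(1+\mathrm{ad}_u\Gamma)^{-1}=1-b(1+K)^{-1}\rho\Gamma. \tag{3.4}$$

Orient the rays of $\Sigma$ outwards, and let $\Gamma^+,\Gamma^-$ be the boundary values from the left and from the right. For $\lambda\in\Sigma\setminus\{0\}$, let $\mathcal V_\lambda$ be the sum of the $\mathfrak g_a$ with $a\ne0$ and $\mathrm{Re}\,\lambda a=0$. Let $\sigma$ act on $\mathfrak g_a\subset\mathcal V_\lambda$ as $\mathrm{sgn}\,\mathrm{Im}\,\lambda a$, and put $e_0c=e^{\lambda x\,\mathrm{ad}_A}c$ for $c\in\mathcal V_\lambda$. Then $\Gamma^+-\Gamma^-=e_0\sigma e_0^t$. Define

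$$e=(1+\Gamma^+\mathrm{ad}_u)^{-1}e_0,\qquad\hat e=(1+\hat\Gamma^-\mathrm{ad}_u)^{-1}e_0.$$

The second inverse is the transpose of the second operator in (3.4). The functions $ec$ and $\hat ec$ are bounded solutions of $\nabla X=\lambda[A,X]$. They therefore have the form $\chi c'\chi^{-1}$, with $\chi$ a fundamental solution of (1.1) and $c'\in\mathfrak g$. These are the *squared solutions*.

We shall see that $\mathcal Z$ is compact. Let $\mathcal O\supset\mathcal Z$ be a bounded open set with smooth boundary, which misses $0$ and crosses $\Sigma$ transversally. A large disc will do. Let $\mathcal H$ be the $L^2$ space of functions $\varphi$ on $\Sigma\setminus\mathcal O$ with $\varphi(\lambda)\in\mathcal V_\lambda$. Put

$$\mathcal Ff=\hat e^{\,t}f,\qquad\mathcal I\varphi=\frac1{2\pi i}\int_{\Sigma\setminus\mathcal O}[A,e\,\sigma\varphi]\,d\lambda,\qquad Pf=-\frac1{2\pi i}\oint_{\partial\mathcal O}(N-\lambda)^{-1}f\,d\lambda.$$

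The first formula means $\langle c,\mathcal Ff(\lambda)\rangle=\int\langle\hat e(x,\lambda)c,f(x)\rangle dx$. The integral defining $\mathcal I$ is understood weakly.

**Theorem 4.** *For every $u\in L^1$ the set $\mathcal Z$ is compact. The spectrum of $N$ off $\Sigma$ is $\mathcal Z\setminus\Sigma$, and it consists of isolated eigenvalues of finite multiplicity. The operators $\mathcal F,\mathcal I,P$ extend to bounded operators, $P$ is a projection commuting with the resolvent, and*

$$P+\mathcal I\mathcal F=1,\qquad\mathcal F\mathcal I=1,\qquad\mathcal F(N-z)^{-1}=(\lambda-z)^{-1}\mathcal F\quad(z\notin\Sigma\cup\mathcal Z). \tag{3.5}$$

*Thus $N|_{\ker P}$ is similar to multiplication by $\lambda$ on $\mathcal H$. If there are no spectral singularities, $N$ is similar to the direct sum of $\mathrm{ad}_A^{-1}\partial_x$ and a finite matrix.*

*Proof.* **Large $\lambda$.** We argue as in [3]. Since $u\in\mathfrak m$, the operator $\mathrm{ad}_u$ has no diagonal blocks. So each entry of the kernel of $\Gamma\,\mathrm{ad}_u\Gamma$ is a sum of integrals, over intervals, of a component of $u(y)$ times $e^{\lambda a(x-y)+\lambda a'(y-z)}$ with $a\ne a'$. The exponential has modulus at most one there.

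For $u\in C_c^\infty$, integration by parts shows that this kernel is $O(1/\lambda)$, uniformly in $x,z$. By approximation it tends to zero uniformly for $u\in L^1$. Hence $\|K_\lambda^2\|\to0$ as $\lambda\to\infty$. So $\mathcal Z$ is compact, and $(1+K)^{-1}$ is uniformly bounded outside $\mathcal O$.

**The resolvent.** For $\lambda\notin\Sigma$, the equation $(N-\lambda)v=f$ is equivalent to $v=[A,X]$ with $X$ bounded and $X=\Gamma(f-[u,X])$. Hence

$$(N-\lambda)^{-1}=\mathrm{ad}_A\,\mathcal G,\qquad\mathcal G=\Gamma-\Gamma b(1+K)^{-1}\rho\Gamma.$$

A null vector of $1+K$ gives a solution $X\neq0$ with $f=0$. Here $[A,X]\ne0$, since otherwise $X$ would be a constant annihilated by $p_R$. The analytic Fredholm theorem now gives the assertion about the spectrum off $\Sigma$.

**Boundedness.** If $\kappa\neq0$ and $\mathrm{Re}\,\kappa\ge0$, the map $f\mapsto\int_0^\infty e^{-r\kappa t}f(t)dt$ is bounded on $L^2(0,\infty)$. This is Plancherel's theorem if $\mathrm{Re}\,\kappa=0$, and follows from Hilbert's inequality otherwise. Apply it to $(\Gamma^\pm f)(x)$ along each ray, and integrate against $|u(x)|dx$. For $\mathfrak m$-valued $f$ this gives

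$$\int_\Sigma\|\rho\Gamma^\pm_\lambda f\|_2^2\,|d\lambda|\le C\|u\|_1\|f\|_2^2.$$

By (3.4), $\mathcal Ff=e_0^tf-e_0^tb(1+K^-)^{-1}\rho\Gamma^-f$. The first term is a Fourier transform, and the second is controlled by the last estimate. So $\mathcal F$ is bounded. The same argument with $\hat\Gamma$ bounds $f\mapsto e^tf$, and therefore bounds $\mathcal I$ by duality.

The convolution kernel of $\mathrm{ad}_A\Gamma_\lambda$ has $L^2$ norm $O(\mathrm{dist}(\lambda,\Sigma)^{-1/2})$. Hence on $\partial\mathcal O$,

$$\|(N-\lambda)^{-1}f\|_2\le C\,\mathrm{dist}(\lambda,\Sigma)^{-1/2}\|f\|_1.$$

So for $f\in L^1\cap L^2$ the integral defining $Pf$ converges in $L^2$.

**Completeness.** Let $f,f_1\in C_c^\infty(\mathbb R,\mathfrak m)$. Integration by parts gives $\Gamma f=-(\lambda\,\mathrm{ad}_A)^{-1}f+O(\lambda^{-2})$ uniformly in $x$, and likewise for $\hat\Gamma$. Therefore, in every closed sector,

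$$\int\langle f_1,[A,\mathcal Gf]\rangle dx=-\lambda^{-1}\int\langle f_1,f\rangle dx+O(\lambda^{-2}).$$

The jump of $\mathcal G$ across a ray is

$$\mathcal G^+-\mathcal G^-=(1+\Gamma^+\mathrm{ad}_u)^{-1}(\Gamma^+-\Gamma^-)(1+\mathrm{ad}_u\Gamma^-)^{-1}=e\,\sigma\,\hat e^{\,t}.$$

Apply Cauchy's theorem in each sector with $\mathcal O$ removed, and add the results. This gives $f=Pf+\mathcal I\mathcal Ff$. In particular $P$ extends boundedly. It commutes with the resolvent by its definition.

**Diagonalisation.** Let $f\in L^1\cap L^2$ and $v=(N-z)^{-1}f$, so that $v\in L^1\cap L^2$. Let $X$ be the lift of $v$. Pair $f=\nabla X-zv$ with $\hat ec$ and integrate by parts. The boundary term vanishes by (2.1), because the $\mathfrak m$-part of $X$ tends to zero and $\pi_0\hat ec$ has boundary values in $W_{-R^t}$. We obtain $\mathcal Ff=(\lambda-z)\mathcal Fv$, the last identity in (3.5).

Integrating this identity over $z\in\partial\mathcal O$ gives $\mathcal FP=0$, and hence $\mathcal F\mathcal I\mathcal F=\mathcal F$. It remains to show that $\mathcal F$ has dense range.

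Suppose that $\varphi\in\mathcal H$ and $\int\langle\varphi,\mathcal Ff\rangle d\lambda=0$ for all $f$. Replace $f$ by $(N-z)^{-1}f$. The Cauchy transform of the integrable function $\langle\varphi,\mathcal Ff\rangle$ then vanishes almost everywhere in the plane, so the function itself is zero.

Taking a countable dense set of $f$, we find that $X=\hat e\varphi(\lambda)$ takes values in $\mathfrak g_0$ for almost every $\lambda$. The equation $\nabla X=\lambda[A,X]=0$ then splits into $X'=0$ and $[u,X]=0$. Hence $e_0\varphi(\lambda)=X$ lies in $\mathfrak m\cap\mathfrak g_0$, and $\varphi=0$. So $\mathcal F\mathcal I=1$, and $P=1-\mathcal I\mathcal F$ is a projection.

If $\mathcal Z\cap\Sigma$ is empty, then $\mathcal Z$ is finite and we may take $\overline{\mathcal O}$ disjoint from $\Sigma$. Then $P$ has finite rank, and multiplication by $\lambda$ on $\mathcal H$ is the Fourier image of $\mathrm{ad}_A^{-1}\partial_x$. ∎

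## 4 The Gauge Group Action

### 4.1 The Hierarchies of the Gauge Equivalent Systems

Let $G$ be a connected group with Lie algebra $\mathfrak g$, and let $G_0$ be the stabiliser of $A$. The MHF phase space $\widetilde{\mathcal M}$ consists of the maps $S$ into the adjoint orbit of $A$ for which $S-A$ is Schwartz.

Solving $g^{-1}g'=\mathrm{ad}_S^{-1}S'$, we write $S=g^{-1}Ag$ with $u=-g'g^{-1}\in\mathcal M$. The limits $g_\pm=g(\pm\infty)$ lie in $G_0$, and $g$ is unique up to a constant left factor in $G_0$. The scattering matrix of (1.1) at $\lambda=0$ is $T(0)=g_+g_-^{-1}$. Conjugation by $g$ turns $\nabla$ into $\partial_x$.

For a tangent vector $v$ we therefore define the lift $X$, the operator $\widetilde N_R$ and the forms by

$$[S,X]=v,\qquad X'\in[S,\mathfrak g],\qquad(X(+\infty),X(-\infty))\in W_R,$$

$$\widetilde N_Rv=X',\qquad\widetilde\Omega^{(k)}(v_1,v_2)=\int\langle X_1,\widetilde N_R^kv_2\rangle dx.$$

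The lift exists and is unique on the open set $\widetilde{\mathcal M}_R$ where $(\mathrm{Ad}_{g_+},\mathrm{Ad}_{g_-})W_R$ is complementary to the diagonal. There this subspace equals some $W_{R'}$, and

$$\widetilde N_R=\mathrm{Ad}_g^{-1}N_{R'}\mathrm{Ad}_g. \tag{4.1}$$

The set $\widetilde{\mathcal M}_R$ contains all $S$ with $T(0)=1$, and at such points $R=0$ gives the operator of [1]. For every $R$, the flow $S_t=\widetilde N_RS_x$ is the MHF equation $S_t=(\mathrm{ad}_S^{-1}S_x)_x$, up to the scale of $t$.

Since $g$ and $g^{-1}$ are bounded, (4.1) carries Theorem 4 over to $\widetilde N_R$, with squared solutions $\mathrm{Ad}_g^{-1}e$ and $\mathrm{Ad}_g^{-1}\hat e$. For this, $S'\in L^1$ can replace the Schwartz condition.

Define $\widetilde\Phi$ like $\Phi$, with $w_i=X_i(+\infty)-X_i(-\infty)$. By (2.1), for skew $R$,

$$\widetilde\Phi(v_1,v_2,v_3)=\langle[X_1,X_2],X_3\rangle\big|_{-\infty}^{+\infty}.$$

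**Theorem 5.** *For skew $R$ and $k\ge0$, on $\widetilde{\mathcal M}_R$,*

$$d\widetilde\Omega^{(k)}(v_1,v_2,v_3)=-\sum_{i+j+l=k-1}\widetilde\Phi(\widetilde N^iv_1,\widetilde N^jv_2,\widetilde N^lv_3). \tag{4.2}$$

*If $R$ is admissible, all these forms are closed and $\widetilde N_R$ is hereditary. Otherwise no $\widetilde\Omega^{(k)}$ with $k\ge1$ is closed.*

*Proof.* The form $\widetilde\Omega^{(0)}$ is the integrated Kirillov form, so it is closed. Let $v_i=[S,X_i]$ be local vector fields, and put

$$\eta=D_{v_1}X_2-D_{v_2}X_1,\qquad\xi=D_{\widetilde Nv_1}X_2-D_{\widetilde Nv_2}X_1,\qquad Y=[X_1,X_2]+\eta.$$

Both $\eta$ and $\xi$ have boundary values in $W_R$. Differentiation gives the commutators of vector fields

$$[v_1,v_2]=[S,Y],\qquad[\widetilde Nv_1,\widetilde Nv_2]=\xi',\qquad[\widetilde Nv_1,v_2]+[v_1,\widetilde Nv_2]=Y'+[S,\xi]. \tag{4.3}$$

We have $\widetilde\Omega^{(1)}(v_1,v_2)=\int\langle X_1,X_2'\rangle dx$. Since $W_R$ is isotropic, integration by parts gives

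$$\sum_{\rm cyc}D_{v_1}\big(\widetilde\Omega^{(1)}(v_2,v_3)\big)=\sum_{\rm cyc}\int\langle\eta,X_3'\rangle dx.$$

Also $\widetilde\Omega^{(1)}([v_1,v_2],v_3)=\int\langle Y,X_3'\rangle dx$. Hence

$$d\widetilde\Omega^{(1)}=-\sum_{\rm cyc}\int\langle[X_1,X_2],X_3'\rangle dx=-\widetilde\Phi.$$

By (4.3), $\xi'$ is tangent to the orbit, so $\xi$ is the lift of $[S,\xi]$. The torsion is therefore $\widetilde N\tau$, where $\tau=\widetilde N[S,Y]-Y'$. Now

$$\widetilde\Omega^{(0)}(\tau,v_3)=\int\big(\langle Y,X_3'\rangle+\langle Y',X_3\rangle\big)dx=\widetilde\Phi(v_1,v_2,v_3).$$

So $\widetilde\Omega^{(0)}(\mathcal T(v_1,v_2),v_3)=\widetilde\Phi(v_1,v_2,\widetilde Nv_3)$. Formula (4.2) follows from (2.4) and (3.3). If $B_R=0$, then $\widetilde\Phi=0$, and all $d\widetilde\Omega^{(k)}$ and the torsion vanish.

If $B_R\ne0$, take an odd $u\in\mathcal U_{k-1}$. Then $g$ is even, and we may normalise it by $g_\pm=1$. Thus $R'=R$ in (4.1), and the last step in the proof of Theorem 1 shows that (4.2) is nonzero. ∎

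In particular, the condition of Theorem 3 also decides which real reductions of the MHF systems have such a hierarchy.

### 4.2 The Gauge Map and the Shift by Two

Let $R$ be admissible, and let $\mathcal W\subset G_0\times G_0$ be the connected Lie subgroup with Lie algebra $W_R$. Since $W_R$ is complementary to the diagonal, the map $(a,b)\mapsto b^{-1}a$ is a local diffeomorphism from $\mathcal W$ onto an open set $G_R\subset G_0$. For the standard $R$ over $\mathbb C$, this set is the dense Gauss cell.

The product $g_-^{-1}g_+$ depends only on $S$. If it lies in $G_R$, we can use the constant left factor to arrange

$$(g_+,g_-)\in\mathcal W, \tag{4.4}$$

and this can be done smoothly near $S$. Let $\gamma(S)=-g'g^{-1}$ be the resulting gauge map.

**Theorem 6.** *With the normalisation (4.4),*

$$\widetilde N_R=\mathrm{Ad}_g^{-1}N_R\,\mathrm{Ad}_g,\qquad d\gamma\circ\widetilde N_R=N_R\circ d\gamma,\qquad\gamma^*\Omega^{(k)}=\widetilde\Omega^{(k+2)}\quad(k\ge0).$$

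*Proof.* The group $\mathcal W$ preserves $W_R$. So $S\in\widetilde{\mathcal M}_R$ and $R'=R$ in (4.1), which is the first identity.

For a variation $v=\delta S$ put $X=g^{-1}\delta g$. Then $v=[S,X]$ and $\delta u=-\mathrm{Ad}_gX'$. Since $\delta u\in\mathfrak m$, we have $X'\in[S,\mathfrak g]$. By (4.4) the boundary values of $X$ lie in $W_R$. So $X$ is the lift of $v$, and

$$d\gamma=-\mathrm{Ad}_g\widetilde N_R.$$

This gives the second identity. Since $\mathrm{Ad}_g$ carries $\widetilde\Omega^{(0)}$ to $\Omega^{(0)}$,

$$\gamma^*\Omega^{(k)}(v_1,v_2)=\widetilde\Omega^{(0)}(\widetilde Nv_1,\widetilde N^{k+1}v_2)=\widetilde\Omega^{(k+2)}(v_1,v_2).\qquad∎$$

## 5 Example $\mathfrak g\simeq so(5,\mathbb C)$

As in [1], take $J=\mathrm{diag}(a,a,0,-a,-a)$. The roots which vanish on $J$ are $\pm\alpha_1=\pm(e_1-e_2)$, so $\mathfrak g_0\simeq gl(2,\mathbb C)$.

Let the values of $u$ span $\mathfrak m$, so that $u\in\mathcal U_0$ by (2.3). Choose variations with $w_1=E_{\alpha_1}$, $w_2=E_{-\alpha_1}$ and $w_3=H_{\alpha_1}$. For the usual operator $\Lambda$, Theorem 1 gives

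$$d\Omega^{(2)}(v_1,v_2,v_3)=\tfrac14\langle H_{\alpha_1},H_{\alpha_1}\rangle\ne0.$$

To repair it, write $\pi_0[u,Z]=h+z_+E_{\alpha_1}+z_-E_{-\alpha_1}$ with $h\in\mathfrak h$. The standard $R$ gives the lift

$$X=Z-E_{\alpha_1}\int_{-\infty}^xz_+\,dy-E_{-\alpha_1}\int_{+\infty}^xz_-\,dy-\frac12\Big(\int_{-\infty}^x+\int_{+\infty}^x\Big)h\,dy.$$

The two root components are thus integrated from opposite ends of the line. With this choice the six-component MNLS system is Hamiltonian with respect to every $\Omega^{(k)}$. Theorem 6 relates the two hierarchies whenever the upper left entry of $g_-^{-1}g_+\in GL(2,\mathbb C)$ is nonzero.

The reduction $Q=Q^\dagger$ with real $a$ gives the three-component system of [1]. Here $\mathfrak g_0\simeq u(2)$. By Theorem 3, no choice of integration constants turns its recursion operator into a real Poisson pencil.

## 6 Conclusions

For non-regular $J$, the integration constants of the recursion operator are part of the Hamiltonian structure, and they must solve the Yang–Baxter equation. They do not affect the local equations, because $w$ vanishes on those flows. The same solution of the Yang–Baxter equation fixes the gauge through (4.4), while the spectral decomposition holds for all boundary conditions $W_R$.

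Three questions remain open. Theorem 3 concerns the recursion relation (2.2) only, and does not exclude unrelated bi-Hamiltonian structures. In the MHF gauge we have classified only constant $R$. When spectral singularities are present, Theorem 4 confines them to the range of $P$ but does not describe $N$ there.

## References

[1] G. G. Grahovski, The generalised Zakharov–Shabat system and the gauge group action, arXiv:1109.5108.

[2] G. G. Grahovski, M. Condon, On the Caudrey–Beals–Coifman system and the gauge group action, arXiv:0710.3302.

[3] P. J. Caudrey, Physica D 6 (1982) 51; R. Beals, R. R. Coifman, Comm. Pure Appl. Math. 37 (1984) 39.

[4] A. P. Fordy, P. P. Kulish, Comm. Math. Phys. 89 (1983) 427.

[5] V. E. Zakharov, L. A. Takhtajan, Theor. Math. Phys. 38 (1979) 17.

[6] V. S. Gerdjikov, A. B. Yanovski, J. Math. Phys. 35 (1994) 3687.

[7] V. S. Gerdjikov, G. Vilasi, A. B. Yanovski, *Integrable Hamiltonian Hierarchies*, Lecture Notes in Physics 748, Springer, 2008.

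[8] A. Ya. Maltsev, S. P. Novikov, On the local systems Hamiltonian in the weakly nonlocal Poisson brackets, arXiv:nlin/0006030.

[9] M. A. Semenov-Tian-Shansky, Monodromy map and classical $r$-matrices, arXiv:hep-th/9402054; Funct. Anal. Appl. 17 (1983) 259.

[10] J. Balog, L. Fehér, L. Palla, Nucl. Phys. B 568 (2000) 503; A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, Canad. J. Math. 54 (2002) 3.

[11] A. De Sole, V. G. Kac, D. Valeri, Dirac reduction for Poisson vertex algebras, arXiv:1306.6589.

[12] D. J. Kaup, J. Math. Anal. Appl. 54 (1976) 849.

[13] V. S. Gerdjikov, arXiv:nlin/0604004 and arXiv:1702.04010; A. B. Yanovski, T. I. Valchev, arXiv:1709.09266 and arXiv:1808.05568.

[14] T. Kato, Math. Ann. 162 (1966) 258.

[15] A. A. Belavin, V. G. Drinfeld, Funct. Anal. Appl. 16 (1982) 159.

[16] F. Magri, C. Morosi, *A geometrical characterization of integrable Hamiltonian systems through the theory of Poisson–Nijenhuis manifolds*, Quaderno S 19, University of Milan, 1984.

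[17] N. Andruskiewitsch, A. P. Jancsa, On simple real Lie bialgebras, Int. Math. Res. Not. (2004) 139.

[18] A. Borel, G. D. Mostow, Ann. of Math. 61 (1955) 389.
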